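\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fac}[1]{\langle #1\rangle!}

\begin{document}
\title{\bf A short proof of the Volume Conjecture for the relative Turaev-Viro invariants with small cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that, for small cone angles, the relative Turaev-Viro invariants of an ideally triangulated $3$-manifold grow at the rate given by the volume of the corresponding hyperbolic polyhedral metric. Poisson summation, the estimates of Fourier coefficients and the deformation of integration domains are replaced by one iterated Cauchy estimate. The required properties of quantum $6j$-symbols are proved directly, so the only results quoted in the proof are classical facts about a single hyperideal tetrahedron.
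\end{abstract}

\section{Introduction}

Fix a compact $3$-manifold $M$ with non-empty boundary and an ideal triangulation $\mathcal T$ of it, with tetrahedra $T=\{\Delta_1,\dots,\Delta_{|T|}\}$ and edges $E=\{e_1,\dots,e_{|E|}\}.$ Throughout, $r\geqslant 3$ is odd and $q=e^{\frac{2\pi\ii}{r}}.$ A \emph{coloring} is a vector in $\{0,\dots,r-2\}^{|E|}.$ It is \emph{$r$-admissible} if on each face the three colors satisfy the triangle inequalities and have an even sum that is at most $2(r-2).$

\begin{definition}[Yang \cite{Y}]
The relative Turaev-Viro invariant associated with a coloring $\mathbf b$ is
$$\TV_r(M,E,\mathbf b)=\sum_{\mathbf a}\prod_{i=1}^{|E|}\mathrm H(a_i,b_i)\prod_{s=1}^{|T|}\bigg|\begin{matrix}a_{s_1}&a_{s_2}&a_{s_3}\\a_{s_4}&a_{s_5}&a_{s_6}\end{matrix}\bigg|.$$
Here $\mathbf a$ ranges over the $r$-admissible colorings, $e_{s_1},\dots,e_{s_6}$ are the edges of $\Delta_s,$ the quantum $6j$-symbol is given by (\ref{6j}) below, and
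$$\mathrm H(a,b)=(-1)^{a+b}\,\frac{q^{(a+1)(b+1)}-q^{-(a+1)(b+1)}}{q-q^{-1}}.$$
\end{definition}

A \emph{hyperbolic polyhedral metric} on $(M,\mathcal T)$ realizes the $\Delta_s$ as truncated hyperideal tetrahedra glued by isometries. Its \emph{cone angle} at $e_i$ is the total dihedral angle around $e_i.$ We write $M_{E_{\boldsymbol\theta}}$ for the metric with cone angles $\boldsymbol\theta=(\theta_1,\dots,\theta_{|E|}).$ For its existence and uniqueness when $\boldsymbol\theta$ is small, see \cite{LY} and \cite[Section 1]{Y}. An edge of cone angle $0$ is understood to be collapsed to an ideal point.

Extending a conjecture of Chen and Yang \cite{CY}, Yang conjectured that $\Vol(M_{E_{\boldsymbol\theta}})$ is the exponential growth rate of the relative invariants, and he proved this for small cone angles \cite[Theorem 1.4]{Y}. The purpose of this paper is to give a simpler proof of his result.

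\begin{theorem}\label{main}
For every $(M,\mathcal T)$ there is a $\theta_0>0$ with the following property. Let $\{\mathbf b^{(r)}\}$ be a sequence of colorings such that the numbers
$$\theta_i=\Big|2\pi-\lim_{r\to\infty}\frac{4\pi b_i^{(r)}}{r}\Big|$$
exist and lie in $[0,\theta_0).$ Then, as $r\to\infty$ through the odd integers,
$$\frac{2\pi}{r}\log\big|\TV_r(M,E,\mathbf b^{(r)})\big|\longrightarrow\Vol(M_{E_{\boldsymbol\theta}}).$$
\end{theorem}

The invariant is real, and we will see that its sign is $(-1)^{(|E|+|T|)\frac{r+1}{2}}$ for large $r.$ The absolute value can therefore be omitted once a value of $\log(-1)$ is fixed.

The proof in \cite{Y} uses Ohtsuki's method \cite{O}. The state sum is reduced to even colors, cut off by a bump function and expanded by Poisson summation. The leading Fourier coefficients, the other coefficients and the cut-off error are then estimated separately. Along the way, that proof relies on the growth bounds of Belletti, Detcherry, Kalfagianni and Yang \cite{BDKY}, on Costantino's work \cite{C}, on the volume formula of Murakami, Yano and Ushijima \cite{MY,U}, and on the co-volume theorem of Belletti and Yang \cite{BY}. Wong and Yang \cite{WY} built on it to compute the leading coefficient. Poisson summation also underlies the recent results for Dehn fillings \cite{S,MWYY} and for one-edge triangulations \cite{MWY}.

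Our proof uses none of these steps or results. Its main observation is that a lattice sum of a peaked holomorphic function is almost periodic under translations of the lattice. By Cauchy's estimate it is then almost constant, even under complex translations, so the lattice can simply be moved to the saddle point.

Several ingredients are borrowed, although we prove them here. The coordinates on a tetrahedron, and the use of infinite derivatives to exclude singular maxima, come from \cite{BDKY}. The symmetric form of the Racah sum with eight factorials appears in \cite{MWY}, and the constant sign of its central terms was used in \cite{C,BDKY}. The reduction of the critical point equation to a quadratic goes back to \cite{MY}. The statements of Propositions \ref{max} and \ref{cov} are essentially known from \cite{BDKY,Y} and \cite{BY} respectively, and Proposition \ref{crit} is the counterpart of the critical value computation in \cite{Y}. The function $\Lambda_h$ in Lemma \ref{factorial} is a form of Faddeev's quantum dilogarithm \cite{F}, written with a kernel that is standard for difference equations \cite{Ru}. Iterating Cauchy's estimate to gain an exponentially small factor is a familiar device in averaging theory \cite{N}.

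\medskip
\noindent\textbf{Outline of the proof of Theorem \ref{main}.}
In Proposition \ref{computation} we write the invariant as a cosine transform of weights on a lattice, which behave like $e^{\frac{r}{2\pi}\Phi}$ for an explicit function $\Phi.$ Proposition \ref{max} shows that $\Phi$ has a unique maximum, so only nearby lattice points matter. Proposition \ref{lattice} evaluates their contribution in terms of a critical value, and Proposition \ref{crit} identifies this value with the volume. These are combined in Section \ref{pf}.

\section{Preliminaries}

We put $h=\frac{2\pi}{r}$ and $\sigma=(-1)^{\frac{r+1}{2}}.$ The Lobachevsky function
$$\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$$
is continuous, odd and $\pi$-periodic. It is concave on $[0,\frac\pi2]$ and vanishes at $\frac\pi2.$ We write $v_8=8\Lambda(\frac\pi4)>0.$

\subsection{Truncated hyperideal tetrahedra}

Number the edges of a tetrahedron so that its faces are $(1,2,3),$ $(1,5,6),$ $(2,4,6)$ and $(3,4,5).$ Put $G(x,y,z)=x^2+y^2+z^2+2xyz-1$ and
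$$R(c_1,\dots,c_6)=\frac{c_2c_6+c_3c_5+c_1(c_2c_5+c_3c_6)+(1-c_1^2)c_4}{\sqrt{G(c_1,c_2,c_3)\,G(c_1,c_5,c_6)}}.$$
We use the following standard facts; see \cite{BB,LY}, and \cite{Ri} for the continuity of the volume.

\begin{enumerate}[(H1)]
\item Each $\boldsymbol\vartheta\in[0,\frac\pi3)^6$ is the vector of dihedral angles of a unique truncated hyperideal tetrahedron, where an edge of angle $0$ is an ideal point and has length $0.$ The edge lengths $l_i$ and the volume are continuous in $\boldsymbol\vartheta,$ and smooth on $(0,\frac\pi3)^6.$ For $\boldsymbol\vartheta=0$ one gets the regular ideal octahedron, of volume $v_8.$
\item (Schl\"afli formula.) On $(0,\frac\pi3)^6,$ $d\Vol=-\frac12\sum_il_i\,d\vartheta_i.$
\item (Cosine law.) $\cos\vartheta_1=R(\cosh l_1,\dots,\cosh l_6),$ and symmetrically for the other edges.
\end{enumerate}

\subsection{Quantum factorials}

Let $[n]=\frac{\sin nh}{\sin h}$ and $[n]!=[1]\cdots[n].$ It is convenient to work with
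$$\fac n=\prod_{j=1}^n2\sin jh=(2\sin h)^n[n]!.$$
On the strip $0<\re x<\pi,$ we also write $\Lambda$ for the holomorphic extension of $\Lambda|_{(0,\pi)}.$

\begin{lemma}\label{factorial}
\begin{enumerate}[(1)]
\item For $0\leqslant n\leqslant r-2,$ we have $(-1)^n\fac{n+1}\,\fac{r-2-n}=\sigma r.$
\item Uniformly for $0\leqslant n\leqslant r-2,$ we have $h\log|\fac n|=-\Lambda(nh)+O(h\log r).$
\item There are holomorphic functions $\Lambda_h$ on the strip such that $\Lambda_h=\Lambda+O(h^2)$ locally uniformly and, for $0\leqslant n\leqslant\frac{r-3}2,$
$$h\log\fac n=\Lambda_h\big(\tfrac h2\big)-\Lambda_h\big(nh+\tfrac h2\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\sin(r-j)h=-\sin jh$ and $r$ is odd, the left side is $-\fac{r-1}.$ This product has $\frac{r-1}2$ negative factors, and its absolute value is $\prod_{j=1}^{r-1}|1-q^{2j}|=r.$

(2) The function $\log|2\sin t|$ is monotone on each quarter of $[0,2\pi],$ and the points $jh,$ $0<j<r,$ are at distance at least $\frac h2$ from $\pi\mathbb Z.$ So the estimate follows by comparing the sum with the integral, as in \cite{GL}.

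(3) Put
$$\Lambda_h(x)=\frac\pi2\int_{\mathbb R}\frac{\Lambda(x+\ii hs)}{\cosh^2\pi s}\,ds.$$
The kernel is even and has mass $1,$ and $\Lambda''=-\cot$ is bounded on closed substrips. Hence $\Lambda_h=\Lambda+O(h^2).$ For $\frac h2<x<\pi-\frac h2,$ integration over the boundary of $|\re\omega|\leqslant\frac12$ gives
$$\Lambda_h\big(x+\tfrac h2\big)-\Lambda_h\big(x-\tfrac h2\big)=\frac{\pi}{2\ii}\oint\frac{\Lambda(x+h\omega)}{\sin^2\pi\omega}\,d\omega=h\Lambda'(x)=-h\log(2\sin x).$$
Now sum over $x=h,\dots,nh.$
\end{proof}

\subsection{Quantum $6j$-symbols and their potential}

For a $6$-tuple $\mathbf a,$ define the linear forms
\begin{gather*}
T_1=\tfrac{a_1+a_2+a_3}2,\quad T_2=\tfrac{a_1+a_5+a_6}2,\quad T_3=\tfrac{a_2+a_4+a_6}2,\quad T_4=\tfrac{a_3+a_4+a_5}2,\\
Q_1=\tfrac{a_1+a_2+a_4+a_5}2,\quad Q_2=\tfrac{a_1+a_3+a_4+a_6}2,\quad Q_3=\tfrac{a_2+a_3+a_5+a_6}2.
\end{gather*}
Note that $\sum T_i=\sum Q_j=\sum a_i.$ For an $r$-admissible $6$-tuple,
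\begin{equation}\label{6j}
\bigg|\begin{matrix}a_1&a_2&a_3\\a_4&a_5&a_6\end{matrix}\bigg|=\ii^{\,-\sum a_i}\prod_f\Delta_f\sum_{k=\max T_i}^{\min Q_j}\frac{(-1)^k[k+1]!}{\prod_{i=1}^4[k-T_i]!\prod_{j=1}^3[Q_j-k]!}.
\end{equation}
Here $f$ runs over the four faces. If $f$ has colors $a,a',a''$ with half-sum $t,$ then $\Delta_f$ is the positive or positive imaginary square root of $[t-a]!\,[t-a']!\,[t-a'']!/[t+1]!.$

The \emph{potential} is the following function of $x=(u_1,\dots,u_4,v_1,\dots,v_4)\in\mathbb R^8$:
$$V(x)=\sum_{i=1}^4\Lambda(u_i)+\sum_{j=1}^4\Lambda(v_j)-\frac12\sum_{i,j=1}^4\Lambda(u_i+v_j).$$
For $\phi\in\mathbb R^6$ and $\zeta\in\mathbb R,$ we write $V(\phi,\zeta)$ for its value at
\begin{equation}\label{uv}
u_i=\tfrac\pi4+\zeta-T_i(\phi),\qquad v_j=\tfrac\pi4-\zeta+Q_j(\phi)\quad(j\leqslant3),\qquad v_4=\tfrac\pi4-\zeta.
\end{equation}
These eight numbers add up to $2\pi,$ and expanding the squares gives
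\begin{equation}\label{squares}
\sum\big(u_i-\tfrac\pi4\big)^2+\sum\big(v_j-\tfrac\pi4\big)^2=8\Big(\zeta-\tfrac14\sum\phi_i\Big)^2+\tfrac12\sum\phi_i^2.
\end{equation}
The function $V(\phi,\zeta)$ extends holomorphically near $0.$ Its linear terms vanish because the sum of the eight numbers is fixed. Since $\Lambda''(\frac\pi4)=-1$ and $\Lambda''(\frac\pi2)=0,$ we obtain
\begin{equation}\label{hess}
V(\phi,\zeta)=v_8-4\Big(\zeta-\tfrac14\sum\phi_i\Big)^2-\tfrac14\sum\phi_i^2+O\big(|(\phi,\zeta)|^3\big).
\end{equation}

\section{Computation of the relative Turaev-Viro invariants}

Let $N=|E|+|T|.$ For $z=(\phi_1,\dots,\phi_{|E|},\zeta_1,\dots,\zeta_{|T|})\in\mathbb R^N,$ put $\boldsymbol\phi_s=(\phi_{s_1},\dots,\phi_{s_6})$ and
$$\Phi(z)=\sum_{s=1}^{|T|}V(\boldsymbol\phi_s,\zeta_s).$$
By (\ref{hess}), $0$ is a critical point of $\Phi$ with negative definite Hessian. Let $\Pi$ be the set of $z$ for which the numbers (\ref{uv}) are non-negative for every tetrahedron. It is a neighborhood of $0,$ and it is compact by (\ref{squares}). Let $\Gamma$ be the lattice of all $(\mathbf a,\mathbf k)\in\mathbb Z^{|E|}\times\mathbb Z^{|T|}$ such that $\mathbf a$ has an even sum on every face. The substitution
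\begin{equation}\label{coord}
\phi_i=h(a_i+1)-\pi,\qquad\zeta_s=h\big(k_s+\tfrac74\big)-\tfrac{7\pi}4
\end{equation}
maps $\Gamma$ onto a translate $\Gamma_r$ of $h\Gamma.$

\begin{proposition}\label{computation}
Let $\theta_i^{(r)}=|2\pi-2h(b_i+1)|.$ Then
\begin{equation}\label{sum}
\TV_r(M,E,\mathbf b)=\frac{\sigma^N(2\sin h)^{|T|}}{r^{|T|}(\sin h)^{|E|}}\sum_{z\in\Gamma_r\cap\Pi}w_r(z)\prod_{i=1}^{|E|}\cos\frac{\theta_i^{(r)}\phi_i}{2h},
\end{equation}
where the weights $w_r(z)$ are real, do not depend on $\mathbf b,$ and have the following properties.
\begin{enumerate}[(1)]
\item $h\log|w_r(z)|=\Phi(z)+o(1),$ uniformly in $z\in\Gamma_r\cap\Pi.$
\item On a fixed neighborhood of $0$ in $\mathbb C^N$ there are holomorphic functions $g_r,$ converging uniformly to a function $g$ with $g(0)>0,$ such that $w_r=g_re^{\Phi/h}$ at the points of $\Gamma_r$ in this neighborhood.
\end{enumerate}
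\end{proposition}

\begin{proof}
Expand each $6j$-symbol by (\ref{6j}), with summation index $k_s$ for $\Delta_s.$ For one tetrahedron, put
$$n_i=k-T_i,\qquad n'_j=Q_j-k\quad(j\leqslant3),\qquad n_4'=r-2-k.$$
Under (\ref{coord}), the numbers (\ref{uv}) become $u_i=h(n_i+\frac14)$ and $v_j=h(n'_j+\frac14).$ The sixteen sums $m_{ij}=n_i+n'_j$ fall into four groups, one for each face: a face $f$ with colors $a,a',a''$ and half-sum $t$ gives $t-a,$ $t-a',$ $t-a''$ and $r-2-t.$ Let $p_f$ be the product of $\fac m$ over these four numbers $m.$

A point of $\Gamma$ gives an $r$-admissible coloring exactly when all $m_{ij}\geqslant0.$ The terms of (\ref{6j}) with $k>r-2$ vanish, because $[r]=0.$ So the non-zero terms correspond to the points of $\Gamma$ with all $n_i,n'_j\geqslant0,$ that is, to $\Gamma_r\cap\Pi.$

We have $\ii^{\,-\sum a_i}=\prod_i\ii^{\,-T_i},$ and each face of $\mathcal T$ occurs twice in the product of the $6j$-symbols. So each face contributes $(-1)^t\Delta_f^2.$ By Lemma \ref{factorial} (1),
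$$(-1)^t\Delta_f^2=\frac{2\sin h}{\sigma r}\,p_f,\qquad\frac{(-1)^k[k+1]!}{\prod_{i=1}^4[n_i]!\prod_{j=1}^3[n'_j]!}=\frac{\sigma r}{2\sin h}\cdot\frac1{\prod_{i=1}^4\fac{n_i}\,\fac{n'_i}}.$$
Next, with $\beta_i=h(b_i+1)-\pi$ we have $h(a_i+1)(b_i+1)=\frac{\phi_i\beta_i}h+\pi(a_i+b_i+2)-\frac{\pi r}2.$ Therefore
$$\mathrm H(a_i,b_i)=\frac{\sigma}{\sin h}\cos\frac{\theta_i^{(r)}\phi_i}{2h}.$$
Since $\mathcal T$ has $2|T|$ faces, this proves (\ref{sum}) with
$$w_r=\frac{\prod_fp_f}{\prod_s\prod_i\fac{n_i}\,\fac{n_i'}},\qquad\text{so that}\qquad|w_r|=\prod_s\frac{\prod_{i,j}|\fac{m_{ij}}|^{1/2}}{\prod_i|\fac{n_i}\,\fac{n_i'}|}.$$
Now (1) follows from Lemma \ref{factorial} (2) and the uniform continuity of $\Lambda.$

For $z$ near $0,$ the $n_i$ and $n_j'$ are near $\frac r8$ and the $m_{ij}$ are near $\frac r4.$ All the factorials are then positive, and Lemma \ref{factorial} (3) applies. The constants $\Lambda_h(\frac h2)$ cancel, leaving
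$$h\log w_r=\sum_s\Big(\sum_i\Lambda_h\big(u_i+\tfrac h4\big)+\sum_j\Lambda_h\big(v_j+\tfrac h4\big)-\frac12\sum_{i,j}\Lambda_h(u_i+v_j)\Big).$$
On a fixed complex neighborhood of $0,$ the right side is holomorphic and equals $\Phi+h\kappa+O(h^2),$ where $\kappa=\frac14\sum_s\sum_i(\Lambda'(u_i)+\Lambda'(v_i)).$ This proves (2) with $g=e^\kappa.$
\end{proof}

\section{Asymptotics}

For small $t\in\mathbb C^N,$ put $\Phi_t(z)=\Phi(z)+\sum_jt_jz_j.$ By the inverse function theorem, $\Phi_t$ has a unique critical point $z_t$ near $0.$ Both $z_t$ and the critical value
$$\Psi(t)=\Phi_t(z_t)$$
are holomorphic in $t.$ The next proposition is our main tool. About $\Phi,$ it uses only that $\Phi$ is holomorphic near $0$ and that $0$ is a critical point with real negative definite Hessian.

\begin{proposition}\label{lattice}
There are an arbitrarily small neighborhood $\mathrm D$ of $0$ in $\mathbb R^N$ and an $\varepsilon>0$ such that, whenever $t_r\to t$ in $\mathbb C^N$ with $|t|<\varepsilon,$
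\begin{equation}\label{limit}
h^{\frac N2}e^{-\Psi(t_r)/h}\sum_{z\in\Gamma_r\cap\mathrm D}g_r(z)e^{\Phi_{t_r}(z)/h}
\end{equation}
converges to a number $L(t)$ with positive real part.
\end{proposition}

\begin{proof}
After a linear change of coordinates, we may assume that $\Gamma=\mathbb Z^N.$ Let $\|\cdot\|$ be the maximum norm, and put
$$F(y)=g_r(z_{t_r}+y)\exp\frac{\Phi_{t_r}(z_{t_r}+y)-\Psi(t_r)}h.$$
Near $0,$ the Hessian of $\Phi$ is close to a real negative definite matrix. By Taylor's formula at $z_{t_r},$ there are constants $c,C,K>0$ such that, for every small $\delta>0$ and all small $t_r,$
\begin{equation}\label{gauss}
|F(y)|\leqslant K\exp\frac{-c\|\re y\|^2+C\|\im y\|^2}h\qquad\text{for }\|y\|\leqslant2\delta.
\end{equation}
Let $\mathrm D=[-\delta,\delta]^N.$ Choose $0<\rho\leqslant\frac\delta6$ so small that
\begin{equation}\label{rho}
9C\rho^2<\min\Big\{\frac{c\delta^2}4,\ \frac{\rho\log2}2\Big\},
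\end{equation}
and choose $\varepsilon$ so that $\|z_t\|<\rho$ for $|t|<\varepsilon.$ We assume that $h\leqslant\rho,$ and consider the holomorphic function
$$S(y)=\sum_{z\in\Gamma_r\cap\mathrm D}F(z+y),\qquad\|y\|\leqslant3\rho.$$
The quantity (\ref{limit}) equals $h^{\frac N2}S(-z_{t_r}).$

We first show that $S$ is almost constant. By (\ref{gauss}), $S=O(h^{-N}e^{9C\rho^2/h}).$ Let $\mathbf e_j$ be a coordinate vector, and let $\|y\|\leqslant2\rho.$ The difference $S(y+h\mathbf e_j)-S(y)$ telescopes to a sum of terms $\pm F(z+y)$ with $z$ real and within distance $h$ of $\partial\mathrm D.$ For these terms $\|\re(z+y)\|\geqslant\frac\delta2,$ so
$$|S(y+h\mathbf e_j)-S(y)|\leqslant\eta,\qquad\text{where }\eta=O\big(h^{-N}e^{(9C\rho^2-c\delta^2/4)/h}\big).$$
Put $\mu(s)=\sup_{\|y\|\leqslant s}|h\,\partial_jS(y)|.$ Taylor's formula reads
$$h\,\partial_jS(y)=S(y+h\mathbf e_j)-S(y)-\int_0^1(1-\tau)\,h^2\partial_j^2S(y+\tau h\mathbf e_j)\,d\tau.$$
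Applying Cauchy's estimate to $\partial_jS$ on discs of radius $h,$ we get
$$\mu(s)\leqslant\eta+\tfrac12\,\mu(s+2h)\qquad\text{for }s+2h\leqslant2\rho.$$
Iterating from $s=\rho$ gives
$$\mu(\rho)\leqslant2\eta+2^{-\lfloor\rho/2h\rfloor}\mu(2\rho).$$
By Cauchy's estimate again, $\mu(2\rho)=O(h^{-N}e^{9C\rho^2/h}).$ So by (\ref{rho}), $\mu(\rho)$ is exponentially small in $r,$ for each $j.$ Hence $S(-z_{t_r})-S(0)\to0.$

It remains to evaluate $h^{\frac N2}S(0).$ This is a Riemann sum of mesh $\sqrt h$ for the function $x\mapsto F(\sqrt h\,x)$ on $h^{-\frac12}\mathrm D,$ which is bounded by $Ke^{-c\|x\|^2}.$ By Taylor's formula and dominated convergence, it tends to
$$L(t)=g(z_t)\int_{\mathbb R^N}\exp\Big(\tfrac12\,x^{\top}\mathrm{Hess}\,\Phi(z_t)\,x\Big)dx.$$
The function $L$ is continuous and $L(0)>0.$ So $\re L>0$ after decreasing $\varepsilon.$
\end{proof}

\subsection{The maximum of $V$}

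\begin{proposition}\label{max}
If the coordinates of $x\in\mathbb R^8$ are non-negative and add up to $2\pi,$ then $V(x)\leqslant v_8,$ with equality only at $(\frac\pi4,\dots,\frac\pi4).$ Consequently, $0$ is the only maximum point of $\Phi$ on $\Pi.$
\end{proposition}

\begin{proof}
Let $x$ maximize $V$ on the larger compact set of non-negative vectors with sum $0,$ $\pi$ or $2\pi.$ Then $V(x)\geqslant V(\frac\pi4,\dots,\frac\pi4)=v_8.$ Reducing the coordinates modulo $\pi$ gives another maximum point. It is enough to show that the reduced point is $(\frac\pi4,\dots,\frac\pi4),$ since then its sum is $2\pi$ and no reduction took place. So we assume that $x\in[0,\pi)^8,$ with sum $m\pi.$

\smallskip
\emph{Step 1: none of the $u_i,$ $v_j,$ $u_i+v_j$ lies in $\pi\mathbb Z.$} Let $\nu$ and $\nu'$ be the numbers of vanishing $u_i$ and of vanishing $v_j,$ and let $\nu''$ be the number of pairs with $u_i+v_j=\pi.$ Suppose $\nu,\nu'\geqslant2,$ say $u_1=u_2=v_1=v_2=0.$ Since $\Lambda$ is odd and $\pi$-periodic,
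$$-2V(x)=\big(\Lambda(u_3+v_3)+\Lambda(u_4+v_4)\big)+\big(\Lambda(u_3+v_4)+\Lambda(u_4+v_3)\big)=0,$$
a contradiction. Hence $m\in\{1,2\},$ and $\nu+\nu'-\nu\nu'\geqslant0,$ with equality only if $\nu=\nu'=0.$

Now move $x$ a fraction $\tau$ of the way towards $(\frac{m\pi}8,\dots,\frac{m\pi}8).$ For $k\in\mathbb Z$ we have $\Lambda(k\pi+s)=s\log\frac1{|s|}+O(s),$ and $\Lambda$ is smooth off $\pi\mathbb Z.$ So $V$ changes by
$$\frac\pi8\Big(m(\nu+\nu'-\nu\nu')+(4-m)\nu''\Big)\,\tau\log\frac1\tau+O(\tau).$$
Since $x$ is a maximum point, this forces $\nu=\nu'=\nu''=0.$

\smallskip
\emph{Step 2: all coordinates of $x$ are equal.} Put
$$P_u(\xi)=\prod_i\sin(u_i-\xi),\qquad P_v(\xi)=\prod_j\sin(v_j+\xi),\qquad P=P_v-(-1)^mP_u.$$
The terms of frequency $4$ in $P_u$ and $P_v$ are $\frac18\cos(\sum u_i-4\xi)$ and $\frac18\cos(\sum v_j+4\xi).$ They cancel in $P,$ so $P$ is a combination of $1,$ $\cos2\xi$ and $\sin2\xi.$ Thus
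$$P(\xi)=p(\cot\xi)\sin^2\xi,$$
where $p$ is a real polynomial of degree at most $2$ whose quadratic coefficient is $P(0).$ Since $P_u(u_i)=0$ and $P_v(-v_j)=0,$ differentiating $V$ gives
$$\frac{\partial V}{\partial u_i}=\frac12\log\big|4p(\cot u_i)\big|,\qquad\frac{\partial V}{\partial v_j}=\frac12\log\big|4p(-\cot v_j)\big|.$$
These derivatives are all equal, by Lagrange multipliers. So $|p|$ takes one non-zero value at the eight points $\cot u_i,$ $-\cot v_j.$ Moreover, the function $\xi\mapsto V(u_1-\xi,\dots,u_4-\xi,v_1+\xi,\dots,v_4+\xi)$ has a local maximum at $0,$ and its derivative is $\log(P_u/P_v).$ In particular, $P_u(0)=P_v(0)>0.$

If $m=2,$ then $P(0)=0,$ and $P$ must change sign at $0$ because of the local maximum. So $p$ has degree exactly $1.$ If $m=1,$ then $P(0)>0,$ so $p$ has degree exactly $2;$ and $p$ is positive at the eight points because all $\sin(u_i+v_j)>0.$ In both cases, at most two of the eight points are distinct.

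By Step 1, $\cot u_i\neq-\cot v_j.$ Hence all the $u_i$ are equal and all the $v_j$ are equal. Then $u_1+v_1=\frac{m\pi}4,$ and $P_u(0)=P_v(0)$ gives $u_1=v_1=\frac{m\pi}8.$

\smallskip
Finally, concavity gives $\Lambda(\frac\pi4)\geqslant\frac23\Lambda(\frac\pi8)+\frac13\Lambda(\frac\pi2)=\frac23\Lambda(\frac\pi8).$ If $m=1,$ then $V(x)=8\Lambda(\frac\pi8)-8\Lambda(\frac\pi4)\leqslant\frac12v_8,$ which is impossible. So $m=2.$ The statement about $\Phi$ follows from (\ref{squares}).
\end{proof}

\subsection{Critical points and critical values}

By (\ref{hess}), for small $\phi\in\mathbb C^6$ the equation $\partial_\zeta V=0$ has a unique small solution $\zeta(\phi).$ The holomorphic function $W(\phi)=V(\phi,\zeta(\phi))$ has real Taylor coefficients, and
\begin{equation}\label{W}
W(\phi)=v_8-\tfrac14\sum\phi_i^2+O(|\phi|^3).
\end{equation}
The symmetries of the tetrahedron permute the $T_i$ and the $Q_j,$ so they preserve $W.$

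\begin{lemma}\label{cosine}
Near $0$ we have $\cosh(2\partial_1W)=R(\cos\phi_1,\dots,\cos\phi_6),$ and symmetrically for the other partial derivatives.
\end{lemma}

\begin{proof}
By analyticity we may take $\phi$ real. Write $c_i=\cos\phi_i.$ The equation $\partial_\zeta V=0$ allows us to define
$$\lambda=\frac{\sin u_1\sin u_2}{\sin v_1\sin v_2}=\frac{\sin v_3\sin v_4}{\sin u_3\sin u_4}.$$
Differentiating $V$ with respect to $\phi_1$ gives $e^{2\partial_1W}=\lambda\sqrt{A/C},$ where
$$A=4\prod_{i=3,4}\ \prod_{j=1,2}\sin(u_i+v_j),\qquad C=4\prod_{i=1,2}\ \prod_{j=3,4}\sin(u_i+v_j).$$
By (\ref{uv}), these eight sines are the numbers $\cos\frac{\phi_1\pm\phi_2\pm\phi_3}2$ and $\cos\frac{\phi_1\pm\phi_5\pm\phi_6}2.$ The identity
\begin{equation}\label{heron}
G(\cos a,\cos b,\cos c)=4\prod_{\pm,\pm}\cos\frac{a\pm b\pm c}2
\end{equation}
therefore gives $AC=G(c_1,c_2,c_3)\,G(c_1,c_5,c_6).$

We now find a quadratic equation for $\lambda.$ Put
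$$\alpha=\cos(u_1-u_2),\quad\alpha'=\cos(u_3-u_4),\quad\beta=\cos(v_1-v_2),\quad\beta'=\cos(v_3-v_4).$$
With $\omega=u_1+u_2,$ formula (\ref{uv}) gives
$$u_3+u_4=\omega+\phi_1-\phi_4,\qquad v_1+v_2=\pi-\omega+\phi_4,\qquad v_3+v_4=\pi-\omega-\phi_1.$$
In particular $u_3+u_4+v_1+v_2=\pi+\phi_1$ and $u_1+u_2+v_3+v_4=\pi-\phi_1.$ So (\ref{heron}) also gives $A=G(c_1,\alpha',\beta)$ and $C=G(c_1,\alpha,\beta').$

Let $f(y)=\cos y+\lambda\cos(y-\phi_4).$ After converting products of sines into differences of cosines, the two expressions for $\lambda$ read
$$\alpha-\lambda\beta=f(\omega),\qquad\lambda\alpha'-\beta'=f(\omega+\phi_1).$$
Since $f$ is a sinusoid of squared amplitude $1+2c_4\lambda+\lambda^2,$
$$f(\omega)^2+f(\omega+\phi_1)^2-2c_1f(\omega)f(\omega+\phi_1)=(1-c_1^2)(1+2c_4\lambda+\lambda^2).$$
Substituting, we obtain $A\lambda^2-2B\lambda+C=0,$ where
$$B=\alpha\beta+\alpha'\beta'+c_1(\alpha\alpha'+\beta\beta')+(1-c_1^2)c_4.$$
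By (\ref{uv}),
\begin{align*}
2\alpha\beta&=\cos(\phi_2-\phi_6)+\cos(\phi_3-\phi_5),&2\alpha'\beta'&=\cos(\phi_2+\phi_6)+\cos(\phi_3+\phi_5),\\
2\alpha\alpha'&=\cos(\phi_2-\phi_5)+\cos(\phi_3-\phi_6),&2\beta\beta'&=\cos(\phi_2+\phi_5)+\cos(\phi_3+\phi_6).
\end{align*}
So $B$ is the numerator of $R(c_1,\dots,c_6),$ and
$$\cosh(2\partial_1W)=\frac{A\lambda^2+C}{2\lambda\sqrt{AC}}=\frac B{\sqrt{AC}}=R(c_1,\dots,c_6).\qedhere$$
\end{proof}

\begin{proposition}\label{cov}
The function $W$ is even in each variable. Put $\Cov(l)=W(\ii\,l).$ For a truncated hyperideal tetrahedron with sufficiently small dihedral angles $\vartheta_i\geqslant0$ and edge lengths $l_i,$
$$\partial_i\Cov(l)=\frac{\vartheta_i}2\qquad\text{and}\qquad\Cov(l)=\Vol+\frac12\sum_{i=1}^6\vartheta_il_i.$$
\end{proposition}

\begin{proof}
Let $\widetilde W$ be obtained from $W$ by changing the signs of some variables. By Lemma \ref{cosine}, $\cosh(2\partial_i\widetilde W)=\cosh(2\partial_iW).$ Both derivatives vanish at $0,$ so near $0$ we have
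$$(\partial_i\widetilde W-\partial_iW)(\partial_i\widetilde W+\partial_iW)=0.$$
By (\ref{W}), the second factor is not identically zero. Hence the first factor is, for every $i,$ and $\widetilde W=W.$

It follows that $\Cov$ is real for real $l,$ and that $2\partial_i\Cov$ is odd in $l_i.$ So by (\ref{W}), $2\partial_i\Cov=l_i(1+O(|l|)).$ When the angles are small, the lengths are small by (H1), so this number lies in $[0,\pi].$ By Lemma \ref{cosine} at $\phi=\ii\,l$ and by (H3), its cosine is $\cos\vartheta_i.$ This proves the first formula.

By the first formula and (H2), on the set of small positive angles,
$$d\Big(\Cov-\frac12\sum\vartheta_il_i\Big)=-\frac12\sum l_i\,d\vartheta_i=d\Vol.$$
By (H1), both functions are continuous up to the boundary and equal $v_8$ at $\boldsymbol\vartheta=0.$ This proves the second formula.
\end{proof}

\begin{proposition}\label{crit}
For small $\boldsymbol\theta\in\mathbb R^{|E|},$ put $t(\boldsymbol\theta)=\big(\frac{\ii}2\boldsymbol\theta,\mathbf 0\big)\in\mathbb C^{|E|}\times\mathbb C^{|T|}.$ Then $\Psi(t(\boldsymbol\theta))$ is real and even in each $\theta_i.$ If all $\theta_i\geqslant0,$ then $\Psi(t(\boldsymbol\theta))=\Vol(M_{E_{\boldsymbol\theta}}).$
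\end{proposition}

\begin{proof}
Eliminate the variables $\zeta_s$ and substitute $\phi_i=\ii\,l_i.$ Then $\Psi(t(\boldsymbol\theta))$ is the value of
\begin{equation}\label{reduced}
\sum_{s=1}^{|T|}\Cov(l_{s_1},\dots,l_{s_6})-\frac12\sum_{i=1}^{|E|}\theta_il_i
\end{equation}
at its unique small critical point. The first sum has real Taylor coefficients and is even in each $l_i.$ So this value is real and even in each $\theta_i.$

Now let the $l_i$ be the edge lengths of $M_{E_{\boldsymbol\theta}}.$ Its dihedral angles are at most $\max\theta_i,$ so the $l_i$ are small and Proposition \ref{cov} applies to every tetrahedron. The dihedral angles around $e_i$ add up to $\theta_i.$ Hence the first formula of that proposition shows that $(l_i)$ is the critical point of (\ref{reduced}). The second shows that the critical value is $\sum_s\Vol(\Delta_s)=\Vol(M_{E_{\boldsymbol\theta}}).$
\end{proof}

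\subsection{Proof of Theorem \ref{main}}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathrm D$ and $\varepsilon$ from Proposition \ref{lattice}, with $\mathrm D\subset\Pi$ so small that Proposition \ref{computation} (2) holds on it. By Proposition \ref{max} and compactness, there is a $\gamma>0$ such that $\Phi\leqslant\Phi(0)-2\gamma$ on $\Pi\smallsetminus\mathrm D.$ Since $\Psi(0)=\Phi(0),$ we can choose $\theta_0$ so that, whenever all $|\theta_i|<\theta_0,$ Proposition \ref{crit} applies and
$$|t(\boldsymbol\theta)|<\varepsilon,\qquad\Psi(t(\boldsymbol\theta))>\Phi(0)-\gamma.$$

Let $\{\mathbf b^{(r)}\}$ be as in the theorem. The vectors $\boldsymbol\theta^{(r)}$ of Proposition \ref{computation} tend to $\boldsymbol\theta.$ So by Proposition \ref{crit}, the real numbers $\Psi_r=\Psi(t(\boldsymbol\theta^{(r)}))$ tend to $\Vol(M_{E_{\boldsymbol\theta}}).$

There are $O(r^N)$ terms in the sum in (\ref{sum}). By Proposition \ref{computation} (1), those with $z\notin\mathrm D$ contribute $O(e^{(\Psi_r-\gamma/2)/h})$ in total. For the remaining terms, write
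$$\prod_{i=1}^{|E|}\cos\frac{\theta_i^{(r)}\phi_i}{2h}=2^{-|E|}\sum_{\epsilon\in\{\pm1\}^{|E|}}\exp\frac{t(\epsilon\boldsymbol\theta^{(r)})\cdot z}h,$$
where $\epsilon\boldsymbol\theta=(\epsilon_1\theta_1,\dots,\epsilon_{|E|}\theta_{|E|}),$ and apply Proposition \ref{lattice} for each $\epsilon.$ By Proposition \ref{crit}, all the critical values equal $\Psi_r.$ Therefore
$$\TV_r(M,E,\mathbf b^{(r)})=\frac{\sigma^N(2\sin h)^{|T|}}{r^{|T|}(2\sin h)^{|E|}}\,h^{-\frac N2}\,e^{\Psi_r/h}\Big(\sum_\epsilon L\big(t(\epsilon\boldsymbol\theta)\big)+o(1)\Big).$$
Each $L(t(\epsilon\boldsymbol\theta))$ has positive real part, so their sum is not zero. The factor in front of $e^{\Psi_r/h}$ is comparable in absolute value to a power of $r.$ Hence
$$\frac{2\pi}r\log\big|\TV_r(M,E,\mathbf b^{(r)})\big|=\Psi_r+O(h\log r)\longrightarrow\Vol(M_{E_{\boldsymbol\theta}}).$$
The invariant is real by (\ref{sum}), so the same formula shows that its sign is $\sigma^N$ for large $r.$
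\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic $3$-space}, Bull. Soc. Math. France 130 (2002), 457--491.

\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the Volume Conjecture}, J. Differential Geom. 120 (2022); arXiv:1807.03327.

\bibitem{BY} G. Belletti and T. Yang, \emph{Discrete Fourier transforms, quantum $6j$-symbols and deeply truncated tetrahedra}, arXiv:2009.03684.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{C} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007), 1831--1854.

\bibitem{F} L. Faddeev, \emph{Discrete Heisenberg-Weyl group and modular group}, Lett. Math. Phys. 34 (1995), 249--254.

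\bibitem{GL} S. Garoufalidis and T. Le, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011), 2135--2180.

\bibitem{LY} F. Luo and T. Yang, \emph{Volume and rigidity of hyperbolic polyhedral $3$-manifolds}, J. Topol. 11 (2018), 1--29.

\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the Volume Conjectures for Dehn-filled $3$-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.

\bibitem{MWY} Y. Meng, B. Wu and Y. Yang, \emph{On the Chen-Yang Volume Conjecture for one-edge $3$-manifolds with geodesic boundary}, arXiv:2611.39989.

\bibitem{MY} J. Murakami and M. Yano, \emph{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. 13 (2005), 379--400.

\bibitem{N} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

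\bibitem{O} T. Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. 7 (2016), 669--735.

\bibitem{Ri} I. Rivin, \emph{Volumes of degenerating polyhedra -- on a conjecture of J. W. Milnor}, Geom. Dedicata 131 (2008), 73--85.

\bibitem{Ru} S. N. M. Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. 38 (1997), 1069--1146.

\bibitem{S} C. Shen, \emph{The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{U} A. Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, in Non-Euclidean geometries, Math. Appl. 581, Springer, 2006, 249--265.

\bibitem{WY} K. H. Wong and T. Yang, \emph{Computation of leading coefficients in asymptotics of relative quantum invariants}, arXiv:2103.15056.

\bibitem{Y} T. Yang, \emph{A relative version of the Turaev-Viro invariants and the volume of hyperbolic polyhedral $3$-manifolds}, arXiv:2009.04813.

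\end{thebibliography}

\end{document}
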